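\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{tikz}
\usepackage[margin=1.4in]{geometry}
\usepackage{hyperref}

\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\reach}{\rightsquigarrow}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}

\title{Two hubs, four leaves:\\
A short proof of the reachability hierarchy\\ of temporal graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  The reachability relations that a temporal graph can have depend on
  whether its paths are \emph{strict}, whether its labeling is
  \emph{proper}, and whether its labeling is \emph{simple}. Casteigts,
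  Corsini, and Sarkar ranked the six resulting settings by means of four
  separations and three transformations. D\"oring settled the remaining
  comparisons with a fifth separation.

  We give a short, self-contained proof of the whole hierarchy. Four of
  the five separations follow from a single two-paragraph argument, with
  no case analysis, and the other one is immediate. The transformations
  into proper graphs and into happy (simple and proper) graphs are
  obtained by writing edges in a list, without edge colorings or
  perturbed labels.
\end{abstract}

\section{Introduction}

A temporal graph $\G=(V,E,\lambda)$ consists of a finite undirected graph
$(V,E)$ and, for each edge $e$, a finite nonempty set
$\lambda(e)\subseteq\mathbb{N}$ of times at which $e$ can be crossed. One
vertex reaches another if some path between them can be followed in
chronological order (see e.g.~\cite{KKK02}). This definition leaves three
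choices open. Must time increase at each step (\emph{strictness})? Must
adjacent edges have different times (\emph{properness})? Must each edge
have only one time (\emph{simpleness})?

Casteigts, Corsini, and Sarkar~\cite{CCS24} compared the resulting
settings by the reachability relations that they can realize. Their main
result is the hierarchy
\begin{gather*}
  \text{happy}\ \prec\ \text{simple \& non-strict}\ \prec\
  \text{non-strict}\ \approx\ \text{proper}\ \prec\ \text{strict},\\
  \text{happy}\ \prec\ \text{simple \& strict}\ \prec\ \text{strict},
\end{gather*}
together with the fact that happy graphs emulate all the others when
auxiliary vertices are allowed. Their proof analyzes four examples, each
by its own argument. The hardest one, which separates happy graphs from
``simple \& non-strict'', goes through the possible footprints in turn.
Two of their three transformations perturb the labels according to an edge
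coloring given by Vizing's theorem. D\"oring~\cite{D25} later showed, with
an example on eleven vertices, that the middle terms of the first line are
incomparable with ``simple \& strict''. Erlebach, Michail, and
Morawietz~\cite{EMM25} proved that deciding whether a given relation is
realizable is NP-complete in each of the six settings.

The present paper contributes a simpler proof of the hierarchy, including
D\"oring's addition. The difficulty in a separation is that a competing
realization is free to use different edges. We remove this freedom by
doubling the leaves in two of the examples of~\cite{CCS24}. A one-step
exchange argument, valid for strict and non-strict paths alike, then
determines where every leaf is attached, and two comparisons of labels
finish the proof. This one argument (Lemma~\ref{lem:hubs}) replaces three
of the four separation proofs of~\cite{CCS24} as well as the one
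of~\cite{D25}. For the transformations, we keep the ideas of~\cite{CCS24}
but use positions in a list as labels, so that properness holds
automatically.

Section~\ref{sec:def} fixes the terminology.
Section~\ref{sec:expressivity} proves the separations, then the
transformations, and assembles them into Theorem~\ref{th:main}.
Section~\ref{sec:conclusion} contains a few remarks.

\section{Temporal Graphs}
\label{sec:def}

The \emph{footprint} of $\G=(V,E,\lambda)$ is the graph $(V,E)$, and the
word \emph{neighbor} always refers to it. A \emph{contact} is a pair
$(e,t)$ with $t\in\lambda(e)$. We write $n$ and $m$ for the numbers of
vertices and contacts. Only the order of the labels matters, so we take
the labels in use to be $1,\dots,\tau$ and call $\tau$ the
\emph{lifetime}. The edges that carry label $t$ form the \emph{snapshot}
$G_t$.

\subsection{Strictness / Properness / Simpleness}

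A \emph{temporal walk} is a sequence of contacts
$(e_1,t_1),\dots,(e_k,t_k)$ that follows a walk of the footprint and
satisfies
\[
  t_1<\dots<t_k \ \text{ (\emph{strict} convention)}
  \quad\text{or}\quad
  t_1\le\dots\le t_k \ \text{ (\emph{non-strict} convention)}.
\]
It is a \emph{journey} if it repeats no vertex. The underlying path is
then its \emph{support}.

A temporal graph is \emph{proper} if distinct edges with a common endpoint
never share a label, \emph{simple} if each edge has exactly one label, and
\emph{happy} if it is both. In a simple graph we treat $\lambda(e)$ as a
number. A proper graph has the same journeys under both conventions, so
there are six \emph{settings}: ``strict'', ``non-strict'', ``simple \&
strict'', ``simple \& non-strict'', ``proper'', and ``happy''.

\subsection{Reachability}

Once a convention is chosen, we write $u\reach v$ if there is a journey
from $u$ to $v$ (possibly empty, when $u=v$). A temporal walk suffices,
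since cutting out its closed subwalks leaves a journey. The
\emph{reachability graph} $\R(\G)$ is the digraph on $V$ with an arc
$(u,v)$ whenever $u\ne v$ and $u\reach v$. Note that two neighbors always
reach each other.

\section{Expressivity of the settings}
\label{sec:expressivity}

We use the following notions from~\cite{CCS24}.

\begin{definition}[Ordering of the settings]
  A digraph is \emph{realizable} in a setting if it is isomorphic to the
  reachability graph of a temporal graph of that setting. We write
  $S\preceq S'$ if every digraph realizable in $S$ is realizable in $S'$.
  We write $S\approx S'$ if the converse also holds, and $S\prec S'$ if it
  does not.
\end{definition}

\begin{definition}[Support equivalence]
  Two temporal graphs on the same vertices are \emph{support-equivalent}
  if their journeys have the same set of supports. In particular, their
  reachability graphs are equal.
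\end{definition}

\subsection{Separations}

The only tool is the following observation.

\begin{lemma}
  \label{lem:exchange}
  Under either convention, if $h$ is an inner vertex of a temporal walk
  from $u$ to $v$, and $z$ is a neighbor of $h$, then $u\reach z$ or
  $z\reach v$.
\end{lemma}

\begin{proof}
  Let the walk enter $h$ at time $s$, and let $t$ be a label of $hz$. If
  $t>s$, follow the walk from $u$ to $h$ and then go to $z$. If $t\le s$,
  go from $z$ to $h$ and then follow the rest of the walk to $v$.
\end{proof}

\subsubsection{``Simple \& strict'' \emph{vs.} ``non-strict''}

This easy separation uses the same example as~\cite{CCS24}.

\begin{lemma}
  \label{lem:path}
  ``Simple \& strict'' $\not\preceq$ ``non-strict''.
\end{lemma}

\begin{proof}
  Give label $1$ to both edges of a path $u,h,z$. Under the strict
  convention, $u$ and $z$ both reach $h$, and neither reaches the other.
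  Any realization of this reachability graph must therefore contain the
  edges $uh$ and $hz$. Under the non-strict convention, $u,h,u$ is then a
  temporal walk, and Lemma~\ref{lem:exchange} gives $u\reach z$ or
  $z\reach u$, a contradiction.
\end{proof}

\subsubsection{The simple settings \emph{vs.} the others}

Consider the graphs $\A$ and $\B$ of Figure~\ref{fig:hubs} under the
non-strict convention. Both have two \emph{hubs} $b,c$ and four
\emph{leaves} $x,x',y,y'$. The edges $bx$ and $cy$ have label~$2$, the
edges $bx'$ and $cy'$ have label~$3$, and $bc$ has label~$4$. The hubs are
also linked at time~$1$: in $\A$ by a second label on $bc$, and in $\B$ by
a path $b,a,c$ through an extra vertex~$a$. Thus $\A$ is proper and $\B$
is simple.

\begin{figure}[ht]
  \centering
  \tikzset{vx/.style={draw,circle,inner sep=0.55mm},
           lb/.style={font=\footnotesize,fill=white,inner sep=1.5pt}}
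  \begin{tabular}{c@{\qquad}c}
    \begin{tikzpicture}
      \node[vx,label=below:$b$] (b) at (0,0) {};
      \node[vx,label=below:$c$] (c) at (1.8,0) {};
      \node[vx,label=left:$x$] (x) at (-1.1,.6) {};
      \node[vx,label=left:$x'$] (xx) at (-1.1,-.6) {};
      \node[vx,label=right:$y$] (y) at (2.9,.6) {};
      \node[vx,label=right:$y'$] (yy) at (2.9,-.6) {};
      \draw (b) -- node[lb]{$1,4$} (c);
      \draw (b) -- node[lb]{$2$} (x);
      \draw (b) -- node[lb]{$3$} (xx);
      \draw (c) -- node[lb]{$2$} (y);
      \draw (c) -- node[lb]{$3$} (yy);
    \end{tikzpicture}
    &
    \begin{tikzpicture}
      \node[vx,label=above:$a$] (a) at (.9,1) {};
      \node[vx,label=below:$b$] (b) at (0,0) {};
      \node[vx,label=below:$c$] (c) at (1.8,0) {};
      \node[vx,label=left:$x$] (x) at (-1.1,.6) {};
      \node[vx,label=left:$x'$] (xx) at (-1.1,-.6) {};
      \node[vx,label=right:$y$] (y) at (2.9,.6) {};
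      \node[vx,label=right:$y'$] (yy) at (2.9,-.6) {};
      \draw (b) -- node[lb]{$1$} (a);
      \draw (a) -- node[lb]{$1$} (c);
      \draw (b) -- node[lb]{$4$} (c);
      \draw (b) -- node[lb]{$2$} (x);
      \draw (b) -- node[lb]{$3$} (xx);
      \draw (c) -- node[lb]{$2$} (y);
      \draw (c) -- node[lb]{$3$} (yy);
    \end{tikzpicture}
    \\
    $\A$ & $\B$
  \end{tabular}
  \caption{\label{fig:hubs}A proper graph $\A$ and a simple graph $\B$.}
\end{figure}

The two reachability graphs have a common description:
\begin{itemize}
\item every vertex that is not a leaf reaches all vertices;
\item every leaf reaches both hubs, and the only other arcs that start at
  a leaf are $(x,x')$ and $(y,y')$.
\end{itemize}
Indeed, a vertex that is not a leaf can be at either hub by time~$1$. A
leaf starts too late to use label~$1$, so it arrives at the opposite hub
at time~$4$ and can go no further.

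\begin{lemma}
  \label{lem:hubs}
  The digraph $\R(\A)$ is realizable neither in ``simple \& strict'' nor
  in ``simple \& non-strict''. The digraph $\R(\B)$ is not realizable in
  ``simple \& strict''.
\end{lemma}

\begin{proof}
  Let $\HH$ be a simple temporal graph, with labeling $\lambda$, whose
  reachability graph under some convention is $\R(\A)$ or $\R(\B)$. We
  show that $\HH$ contains the vertex $a$ and that the convention is
  non-strict.

  \emph{The footprint.} Since neighbors reach each other, every neighbor
  of a leaf in $\HH$ is a hub. A journey from $x$ to $x'$ thus passes
  through a hub. We may assume that it is $b$, because exchanging $b$ and
  $c$ preserves the reachability graph. For $z\in\{y,y'\}$ we have neither
  $x\reach z$ nor $z\reach x'$, so $z$ is not a neighbor of $b$, by
  Lemma~\ref{lem:exchange}. Hence $c$ is the only neighbor of $y$ and of
  $y'$. The journey from $y$ to $y'$ then passes through $c$, and the same
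  argument shows that $b$ is the only neighbor of $x$ and of $x'$. In
  particular, a path from $b$ to $c$ can only be $b,c$ or $b,a,c$.

  \emph{The labels.} The path $x,b,x'$ can be followed from $x$ but not
  from $x'$, so $\lambda(bx)<\lambda(bx')$. The leaf $x'$ reaches $c$ but
  not $a$, so it does so along $x',b,c$. Therefore
  \[
    \lambda(bx)<\lambda(bx')\le\lambda(bc).
  \]
  It follows that the journey from $c$ to $x$ cannot be $c,b,x$, and must
  be $c,a,b,x$. Symmetrically, the journey from $b$ to $y$ is $b,a,c,y$.
  So $a$ is a vertex of $\HH$, and the path $b,a,c$ is followed in both
  directions. This forces $\lambda(ab)=\lambda(ac)$, and these two
  journeys are not strict.
\end{proof}

Since $\A$ is proper, and happy graphs belong to ``simple \& strict'', we
obtain the other three separations of~\cite{CCS24} and the one
of~\cite{D25}.

\begin{corollary}
  \label{cor:sep}
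  The graph $\A$ shows that ``strict'' $\not\preceq$ ``simple \& strict''
  and that ``proper'' $\not\preceq$ ``simple \& non-strict''. The graph
  $\B$ shows that ``simple \& non-strict'' $\not\preceq$ ``happy'' and
  that ``simple \& non-strict'' $\not\preceq$ ``simple \& strict''.
\end{corollary}

\subsection{Transformations}

A list of edges, possibly with repetitions, defines a temporal graph in
which the $i$th item receives label~$i$. This graph is proper, and it is
happy if no edge is repeated. A path is the support of a journey exactly
when its edges, in order, form a subsequence of the list.

\subsubsection{Dilation: ``non-strict'' $\to$ ``proper''}

\begin{lemma}
  \label{lem:dilation}
  Every graph $\G$ in the non-strict setting is support-equivalent to a
  proper graph with $(n-1)m$ contacts, computable in polynomial time.
\end{lemma}

\begin{proof}
  Let $L_t$ list the edges of $G_t$ in any order. Write $n-1$ copies of
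  $L_1$, then $n-1$ copies of $L_2$, and so on up to $L_\tau$. A journey
  $(e_1,t_1),\dots,(e_k,t_k)$ of $\G$ has $k\le n-1$, and picking $e_i$ in
  the $i$th copy of $L_{t_i}$ exhibits its support as a subsequence.
  Conversely, if a path is a subsequence, give each of its edges the index
  $t$ of the list $L_t$ in which it was picked. These indices are
  non-decreasing, so they define a journey of $\G$.
\end{proof}

The hierarchy does not depend on the lifetime of this graph. To recover
the bound on the lifetime given in~\cite{CCS24}, let $L_t$ list matchings
that partition the edges of $G_t$, and give all the edges of the $i$th
item label~$i$. The graph is still proper and the proof is unchanged. By
Vizing's theorem, the edges of a graph of maximum degree $\Delta$ can be
partitioned into at most $\Delta+1$ matchings, in polynomial
time~\cite{MG92}. If all snapshots have maximum degree at most $\Delta$,
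the lifetime is then at most $\tau(\Delta+1)(n-1)$.

\subsubsection{Saturation: ``non-strict'' $\to$ ``strict''}

This transformation is not needed for the hierarchy. We include it for
completeness, with the argument of~\cite{CCS24} (see also~\cite{BCC+14}).

\begin{lemma}
  \label{lem:saturation}
  For every graph $\G$ in the non-strict setting, there is a graph in the
  strict setting with the same reachability graph, the same lifetime, and
  at most $\tau\binom n2$ contacts.
\end{lemma}

\begin{proof}
  Turn each connected component of each snapshot into a clique. In a
  journey of $\G$, each maximal run of contacts with the same time can now
  be replaced by one contact, which gives a strict journey. Conversely,
  each contact at time $t$ in the new graph expands into a path of $G_t$,
  so a strict journey expands into a non-strict temporal walk of $\G$.
\end{proof}

\subsubsection{Semaphore: ``strict'' $\to$ ``happy''}

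We use the gadget of~\cite{CCS24}, which goes back to Bhadra and
Ferreira~\cite{BF03}, with a simpler labeling.

\begin{lemma}
  \label{lem:semaphore}
  For every graph $\G=(V,E,\lambda)$ in the strict setting, there is a
  happy graph $\HH$ with $n+2m$ vertices, including those of $V$, and $4m$
  edges, such that $\R(\HH)[V]=\R(\G)$.
\end{lemma}

\begin{proof}
  For each contact $(e,t)$ and each of the two orientations $(u,v)$ of
  $e$, create a vertex $p=p(u,v,t)$ with two edges, its \emph{entry} $up$
  and its \emph{exit} $pv$. Let $I_t$ and $O_t$ list, in any order, the
  entries and the exits created for time $t$. Define $\HH$ by the list
  \[
    I_1\,O_1\,I_2\,O_2\,\cdots\,I_\tau\,O_\tau .
  \]
  Its $4m$ edges are distinct, so $\HH$ is happy.

  A journey of $\HH$ with both ends in $V$ alternates between old and new
  vertices. It crosses $p(u,v,t)$ from $u$ to $v$, because the entry comes
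  before the exit. Moreover, the exit of $p(u,v,t)$ comes before the entry
  of $p(v,w,t')$ if and only if $t<t'$. Replacing each new vertex by its
  contact is therefore a bijection from these journeys to the strict
  journeys of $\G$, and it preserves their ends.
\end{proof}

\subsection{Summary and discussion}

\begin{theorem}[\cite{CCS24}, with part (ii) completed in~\cite{D25}]
  \label{th:main}
  \leavevmode
  \begin{enumerate}
  \item[(i)] The settings are ordered as follows:
    \begin{gather*}
      \text{happy}\prec\text{simple \& non-strict}\prec
      \text{non-strict}\approx\text{proper}\prec\text{strict},\\
      \text{happy}\prec\text{simple \& strict}\prec\text{strict}.
    \end{gather*}
  \item[(ii)] ``Simple \& strict'' is incomparable with each of ``simple
    \& non-strict'', ``non-strict'', and ``proper''.
  \item[(iii)] Every graph in the non-strict setting is support-equivalent
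    to a proper graph.
  \item[(iv)] Every reachability graph, in any setting, is an induced
    subgraph of the reachability graph of a happy graph. For a graph in
    the strict setting, $n+2m$ vertices and $4m$ edges suffice.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Part~(iii) is Lemma~\ref{lem:dilation}. Part~(iv) is
  Lemma~\ref{lem:semaphore}, preceded by Lemma~\ref{lem:dilation} if the
  convention is non-strict.

  By~(iii), ``non-strict'' $\preceq$ ``proper''. All the other relations
  $\preceq$ contained in~(i) hold by inclusion of the graph classes. Each
  of the three settings $S$ listed in~(ii) thus lies between ``simple \&
  non-strict'' and ``non-strict''. Hence Lemma~\ref{lem:path} gives
  ``simple \& strict'' $\not\preceq S$, and Corollary~\ref{cor:sep} gives
  $S\not\preceq$ ``simple \& strict''. This proves~(ii).

  The settings ``happy'' and ``strict'' are comparable with all the
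  others, so neither is equivalent to any of the four settings in~(ii).
  Finally, ``proper'' $\not\preceq$ ``simple \& non-strict'' by
  Corollary~\ref{cor:sep}. This proves~(i).
\end{proof}

The examples behind Lemma~\ref{lem:hubs} are close to earlier ones.
Deleting $x'$ and $y'$ from $\A$ and $\B$ gives, after renumbering the
labels, the graphs used in Lemmas~4 and~5 of~\cite{CCS24}. The graph $\B$
is also D\"oring's example~\cite{D25} with four of its eight leaves
removed, and the final conflict between the labels of $ab$ and $ac$
appears in her proof. (These comparisons refer to the arXiv versions of
both papers.)

The main difference lies in the control of the footprint. Both papers use
the fact that, of two vertices with a common neighbor, one reaches the
other. This can fail for strict journeys, as the path of
Lemma~\ref{lem:path} shows; one can then only conclude that the two edges
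carry the same single label~\cite{EMM25}. Lemma~\ref{lem:exchange}, an
elementary splicing of walks of the kind collected in~\cite{CCS26} for
happy graphs, has no such exception. The second leaf at each hub provides
the journey to which it is applied, and this is why one argument covers
both conventions.

\section{Concluding remarks}
\label{sec:conclusion}

All the comparisons between the six settings follow from a path on three
vertices, the two graphs of Figure~\ref{fig:hubs}, and one list of edges.
A second list gives the emulation by happy graphs. The proof of
Theorem~\ref{th:main} uses no external result. We have not revisited the
two applications to components and spanners in~\cite{CCS24}, which are
separate from the hierarchy. Nor have we tried to minimize the examples,
which leaves the following question.

\begin{question}
  Is there a digraph on fewer than seven vertices that is realizable in
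  ``simple \& non-strict'' but not in ``simple \& strict''?
\end{question}

\end{document}
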